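# D-rings classify $H_\infty$ ring spectra of prime characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bisson and Joyal showed that the unoriented bordism of a free $E_\infty$-space is a free D-ring. We prove that the category of all graded D-rings is equivalent to the category of $H_\infty$ ring spectra under $MO$. More generally, for every prime $p$ we classify algebraically all $H_\infty$ ring spectra $E$ in which $p=0$, and all maps between them. The freeness theorem follows for every such $E$ and every spectrum, with explicit polynomial generators. At odd primes we construct an $H_\infty$ structure on Bullett's mod $p$ bordism spectrum. We also show that the more obvious analogue of $MO$ does not exist as an $H_\infty$ ring under $MU$.

## 1. Introduction

Fix a prime $p$ and put $H=H\mathbb F_p$. Ring spectra are associative and commutative up to homotopy. Let $\mathbb PX=\bigvee_n (X^{\wedge n})_{h\Sigma_n}$ be the free $E_\infty$ ring on a spectrum $X$. For a space $Y$ we have $\mathbb P\Sigma^\infty_+Y=\Sigma^\infty_+E_\infty(Y)$. An $H_\infty$ ring is an algebra over the monad $\mathbb P$ in the homotopy category.

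**Previously known results.**

* Bisson and Joyal [BJ1, Theorem 2] show that $N_*E_\infty(Y)$ is the free D-ring on $N_*Y$. In [BJ2] they give an algebraic equivalence between D-rings with a compatible Landweber–Novikov coaction and Dyer–Lashof algebras with a compatible Milnor coaction.
* May and McClure [BMMS, IX.2.1] compute $H_*\mathbb PX$. This classifies $H_\infty$ $H$-algebras; see [La]. That classification does not cover $MO$, or the versal characteristic $p$ ring of [Sz].
* Steinberger [BMMS, III.4] proves additive splitting theorems for $H_\infty$ rings of characteristic $p$. Their homotopy multiplications, without power operations, fall under the work of Boardman [Bo] and Würgler [Wü].
* In finite height, Ando, Hopkins and Strickland [AHS] construct a functor from $H_\infty$ rings to formal groups with isogeny data.

**What is new.** We show that in characteristic $p$, suitable isogeny data form a complete invariant, and that all such data are realized. No connectivity, finiteness, orientation or $H$-algebra hypothesis is needed. The precise statements are Theorems A–D below. Theorem 2 of [BJ1] is the case of free objects over $MO$. The realization statement cannot be strengthened from $H_\infty$ to $E_\infty$, by the examples in [La].

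Our generating series follow Bullett–Macdonald [BM], Steiner [St] and Bisson–Joyal. The use of the Tate-valued Frobenius as a total operation follows Nikolaus–Scholze [NS] and Wilson [Wi].

## 2. Definitions and statements

A *ring* is a $\mathbb Z$-graded, graded-commutative $\mathbb F_p$-algebra. Elements and series are homogeneous.

For odd $p$, let $z=(t,u)$ and $z'=(s,v)$ be pairs of variables of degrees $(-2,-1)$, and put $m(x)=\lfloor |x|/2\rfloor$. For $p=2$, let $z=t$ and $z'=s$ have degree $-1$, and put $m(x)=|x|$. In that case set $u=v=0$, omit second components, and take all exponents $\epsilon,\delta$ below to be $0$. Put

$$TR=R[[z]][t^{-1}],\qquad \tau=-t^{p-1},\qquad \omega=u/t,\qquad h=s^p+\tau s,$$

and $O_R=R[[\tau]]+R[[\tau]]\omega$. Note that $\tau O_R\subset R[[z]]$.

Let $\Gamma(R)$ be the group of substitutions

$$g(s,v)=\Big(s+\sum_{i\ge1}a_is^{p^i},\ v+\sum_{i\ge0}b_is^{p^i}\Big),\qquad a_i,b_i\in R.$$

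An important element of $\Gamma(TR)$ is

$$\lambda_z(s,v)=(h/\tau,\ v-\omega s).$$

It satisfies $\lambda_z(z)=0$.

Let $\mathcal C$ be the following category. Its objects are rings. A morphism $R\to R'$ is a ring homomorphism $f$ together with an element $g_f\in\Gamma(R')$. The morphism is *strict* if $g_f$ is the identity. For a series $b$, let $f(b)$ be the result of applying $f$ to its coefficients, and put $f_\#b=f(b)\circ g_f$. Composition is defined by $g_{f'f}=f'_\#g_f$. The rule $Tf=(f_\#,g_f)$ makes $T$ an endofunctor of $\mathcal C$.

A *Frobenius* on $R$ is a morphism $\varphi:R\to TR$ in $\mathcal C$. We write $\theta=g_\varphi$. An *F-map* is a morphism commuting with the Frobenius. Put

$$\varphi^{(2)}=T\varphi\circ\varphi:\ R\longrightarrow TTR=R((z))((z')).$$

**Definition.** A *$\Phi$-ring* is a ring with a Frobenius satisfying three axioms.

* **(Φ1)** $\varphi(x)\in x^p\tau^{m(x)}+\tau^{m(x)+1}O_R$ for every $x\in R$.
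* **(Φ2)** $\theta=\gamma\circ\lambda_z$, where the coefficients $a_i,b_i$ of $\gamma$ lie in $\tau^{p^i}O_R$.
* **(Φ3)** The morphism $\varphi^{(2)}$ is invariant under exchanging $z$ and $z'$.

A *Q-ring* is a $\Phi$-ring with $\theta=\lambda_z$.

Axiom (Φ3) makes sense because, by Lemma 1, $\varphi^{(2)}$ factors through the subring

$$T_2R=R[[z,z']][(ts^p-st^p)^{-1}]\subset TTR.$$

Informally, (Φ2) says that $\theta$ is an isogeny with kernel generated by $z$.

A *coordinate* on a ring spectrum $E$ is a ring map $H\to E$. It need not respect any power operations. It identifies $\pi_*E^{tC_p}$ with $TE_*$. Every $H_\infty$ ring has a Tate-valued Frobenius $E\to E^{tC_p}$, recalled in §4.

**Theorem A.** *Every $H_\infty$ ring $E$ with $p=0$ in $\pi_0E$ has a coordinate, and its Frobenius makes $E_*$ a $\Phi$-ring. This gives an equivalence of categories*

$$\{H_\infty\text{ rings with }p=0,\ H_\infty\text{ maps}\}\ \simeq\ \{\Phi\text{-rings},\ \text{F-maps}\}.$$

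*Moreover, a ring map from an arbitrary $H_\infty$ ring to $E$ is $H_\infty$ if and only if it commutes with the Frobenius.*

Fix such an $E$ and a coordinate. A *$D_E$-ring* is an $E_*$-algebra $R$ with a ring homomorphism $\varphi:R\to TR$ extending that of $E_*$, such that (Φ1) holds and each $\varphi^{(2)}(x)$ is symmetric. Here $\theta$ is inherited from $E_*$.

Define operations by

$$\varphi(x)=\sum_{j\in\mathbb Z,\ \epsilon\in\{0,1\}}D^{j,\epsilon}(x)\,\omega^\epsilon\tau^j.$$

A word $D^{j_1,\epsilon_1}\cdots D^{j_k,\epsilon_k}x$ is *admissible* if $j_r\le pj_{r+1}-\epsilon_{r+1}$ for all $r<k$. An admissible word is *basic* if $k=0$ or $j_1>m(y)$, where $y$ is the word with its first letter removed.

**Theorem B.** *Let $E$ be an $H_\infty$ ring with $p=0$, and let $X$ be any spectrum.*

1. *The functor $\pi_*$ is an equivalence from $H_\infty$ rings under $E$ to $D_E$-rings.*
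2. *$E_*\mathbb PX$ is the free $D_E$-ring on the $E_*$-module $E_*X$.*
3. *For any homogeneous basis of $E_*X$, the ring $E_*\mathbb PX$ is the free graded-commutative $E_*$-algebra on the basic words in that basis.*

**Theorem C.** *For $p=2$, the $D_{MO}$-rings are exactly the graded D-rings of Bisson and Joyal. Thus every graded D-ring is realized by an $H_\infty$ ring under $MO$, uniquely up to isomorphism, and every morphism is uniquely realized.*

**Theorem D.** *Let $p$ be odd.*

1. *Bullett's universal mod $p$ oriented ring spectrum $V$ has an $H_\infty$ structure for which $MU\to V$ is $H_\infty$. In particular, Theorem B applies to mod $p$ bordism.*
2. *Let $L$ be the quotient of $MU_*$ classifying formal group laws with $[p](x)=0$. No map of $H_\infty$ rings $MU\to E$ induces the quotient map $MU_*\to L$.*

## 3. Algebraic lemmas

The elements satisfying (Φ1) are closed under products and homogeneous sums. For odd $p$ this uses $x^p=0$ when $|x|$ is odd.

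**Lemma 1.** *Under (Φ1) and (Φ2), $T\varphi$ factors through $T_2R$.*

*Proof.* By (Φ2), the first component of $\theta$ is

$$\theta_1(s)=\tau^{-1}hU,\qquad U\in1+\tau h\,O_R[[h]]. \tag{1}$$

This is a unit of $T_2R$. The second component lies in $t^{-1}R[[z,z']]$. In a homogeneous power series $\sum x_ks^k$ we have $m(x_k)=m_0+k$ for some $m_0$. Hence $\sum\varphi(x_k)\tau^{-k}(hU)^k$ converges in $\tau^{m_0}t^{-1}R[[z,z']]$. ∎

Let $\Gamma'(R)\subset\Gamma(TR)$ consist of the substitutions with

$$a_i\in\tau^{p^i-1}(R+\tau O_R),\qquad b_i\in\tau^{p^i}O_R.$$

Conjugation by $(s,v)\mapsto(\tau s,v)$ turns these conditions into $a_i\in R+\tau O_R$ and $b_i\in O_R$. So $\Gamma'(R)$ is a group. Reducing the conjugated first component modulo $\tau O_R$ gives a homomorphism $\rho$ from $\Gamma'(R)$ to series over $R$ under composition.

Axiom (Φ2) says that $\gamma\in\ker\rho$. For $g\in\Gamma(R)$ put $g^{(p)}=s+\sum a_i^ps^{p^i}$. Since $m(a_i)=m(b_i)=p^i-1$, the coefficients of $g$ satisfy (Φ1) exactly when

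$$\varphi(g)\in\Gamma'(R)\quad\text{and}\quad\rho(\varphi(g))=g^{(p)}. \tag{2}$$

For $p=2$, the next lemma is essentially the formula in [BJ2] for the operations on the dual Steenrod algebra.

**Lemma 2.** *For $g\in\Gamma(R)$, the element $g^\flat=\lambda_{g(z)}\circ g\circ\lambda_z^{-1}$ lies in $\Gamma'(R)$, and $\rho(g^\flat)=g^{(p)}$.*

*Proof.* Suppose $\sum_{i\ge0} c_is^{p^i}$ has coefficients in $O_R$ and vanishes at $s=t$. Comparing coefficients gives

$$\sum_i c_is^{p^i}=\sum_i d_ih^{p^i},\qquad d_i=\sum_{j>i}c_jt^{p^j-p^{i+1}}\in c_{i+1}+\tau O_R. \tag{3}$$

Write $g=(\alpha(s),v+\beta(s))$. Put $\tilde\tau=-\alpha(t)^{p-1}$, which lies in $\tau(1+\tau R[[\tau]])$, and $\tilde\omega=(u+\beta(t))/\alpha(t)\in O_R$. The two components of $\lambda_{g(z)}\circ g$ are

$$\tau^{-1}\Big[\frac{\tau}{\tilde\tau}\alpha(s)^p+\tau\alpha(s)\Big],\qquad (v-\omega s)+\big[\beta(s)+\omega s-\tilde\omega\alpha(s)\big].$$

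Both brackets vanish at $s=t$, so (3) applies to them. In the first, $c_{i+1}\equiv a_i^p$ modulo $\tau O_R$. Since $h$ is $\tau$ times the first component of $\lambda_z$, both claims follow. ∎

**Lemma 3.** *Let $f:R\to R'$ be an F-map whose ring homomorphism is injective.*

1. *An element $x$ satisfies (Φ1) if and only if $f(x)$ does.*
2. *Any two of the following imply the third: $R$ satisfies (Φ2); $R'$ satisfies (Φ2); the coefficients of $g_f$ satisfy (Φ1).*
3. *If both rings satisfy (Φ1) and (Φ2), and $R'$ satisfies (Φ3), then so does $R$.*

*In particular, being a $\Phi$-ring is invariant under F-isomorphism.*

*Proof.* Put $g=g_f$. Substitution by $g$ is an automorphism of $TR'$. It preserves each $\tau^kO_{R'}$ and fixes $\tau^k$ modulo $\tau^{k+1}O_{R'}$. This proves part 1. It also shows that $\gamma\in\ker\rho$ if and only if $Tf(\gamma)\in\ker\rho$.

Write $\theta=\gamma\circ\lambda_z$ and $\theta'=\gamma'\circ\lambda_z$. The equation $Tf\circ\varphi=\varphi'\circ f$ gives $Tf(\theta)\circ g=\varphi'(g)\circ\theta'$. Since $Tf(\lambda_z)=\lambda_{g(z)}$, this reads

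$$Tf(\gamma)\circ g^\flat=\varphi'(g)\circ\gamma'.$$

Part 2 follows from Lemma 2 and criterion (2).

Finally, $\varphi^{(2)}$ and the exchange of variables are natural for F-maps, and $T_2f$ is a monomorphism in $\mathcal C$. This proves part 3. ∎

## 4. Ring spectra and the Frobenius

A coordinate on $E$ gives natural multiplicative isomorphisms

$$E^*X\cong\operatorname{Hom}(H_*X,E_*),\qquad E_*X\cong E_*\otimes H_*X. \tag{4}$$

In particular $E^*BC_p=E_*[[z]]$, where $z$ comes from the standard generators of $H^*BC_p$. For odd $p$, we take $t$ to be the Bockstein of $u$.

By Milnor's theorem [Mi], $H_*H$ corepresents $\Gamma$. So coordinates on $E$ correspond bijectively to elements $g\in\Gamma(E_*)$, the new generators being $g(z)$. A ring map $f:E\to E'$ therefore determines $g_f\in\Gamma(E'_*)$, and it acts on the cohomology of $BC_p$ by $f_\#$.

The next lemma is classical; compare [Bo, Wü].

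**Lemma 4.** *The functor $\pi_*$ is an equivalence from ring spectra with a chosen coordinate, and all ring maps between them, to $\mathcal C$. It carries $(-)^{tC_p}$ to $T$.*

*Proof.* A ring $R$ is realized by the multiplicative cohomology theory $\operatorname{Hom}(H_*(-),R)$. By (4), ring maps $E\to E'$ correspond to ring homomorphisms

$$H_*E=H_*H\otimes E_*\to E'_*,$$

that is, to pairs $(f,g_f)$.

Since $E$ is complex orientable, $\pi_*E^{tC_p}$ is obtained from $E^*BC_p$ by inverting $t$. We give $E^{tC_p}$ the coordinate induced by the natural map $E\to E^{hC_p}\to E^{tC_p}$. Then $f^{tC_p}$ corresponds to $Tf$. ∎

For any ring spectrum $A$, we call a ring map $A\to A^{tC_p}$ a Frobenius, and we call ring maps commuting with it F-maps. The smash product is the coproduct of ring spectra. So if $A$ and $B$ each have a Frobenius, then $A\wedge B$ has a unique one making both inclusions F-maps. It is then the coproduct for F-maps.

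Let $A$ be an $H_\infty$ ring. The structure map $(A^{\wedge p})_{hC_p}\to A$ is adjoint to an equivariant map $A^{\wedge p}\to A$. Composing with the Tate diagonal gives

$$\varphi:A\to(A^{\wedge p})^{tC_p}\to A^{tC_p},$$

naturally for $H_\infty$ maps. We use the following standard facts.

* **(T1)** On $E_\infty$ rings, $\varphi$ is a natural transformation of $E_\infty$ rings. It sends $x\in\pi_0A$ to the image of the total power $P(x)\in A^0BC_p$ [NS, §IV.1].
* **(T2)** For $H$, the map $\varphi$ is the total Steenrod operation [NS, §IV.1]. Evaluating it on $BC_p$ gives $\theta=\lambda_z$. The signs are forced by vanishing at $z'=z$: the diagonal of $C_p\times C_p$ is conjugate in $C_p\wr C_p$ to the permuting copy of $C_p$.
* **(T3)** Let $E$ have a coordinate and a Frobenius. Ring maps $MU\to E$ for odd $p$, or $MO\to E$ for $p=2$, correspond to orientations $x(s)=s+\cdots$. By the formula of tom Dieck and Quillen [tD, Q] (see also [CL]), such a map is an F-map exactly when
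$$\varphi_\#x=\frac{\prod_{a\in\mathbb F_p}x(s+at)}{\prod_{a\ne0}x(at)}. \tag{5}$$

For an $H_\infty$ ring $A$, the structure map $\xi:\mathbb PA\to A$ is an $H_\infty$ map and a split epimorphism of spectra. By (T1), $\varphi\xi=\xi^{tC_p}\varphi$ is a ring map. Hence $\varphi$ is a ring map for $A$ too.

**Lemma 5.** *An $H_\infty$ ring $E$ with $p=0$ has a coordinate.*

*Proof.* Extend the unit over the Moore spectrum $S/p$. This gives a ring map $\mathbb P(S/p)\to E$ sending the bottom class $x$ of $S/p$ to $1$. It extends to a map $\psi$ from the telescope $B=\mathbb P(S/p)[x^{-1}]$, agreeing with the given map on each stage.

Now $B$ is an $E_\infty$ ring with $p=0$. By the Hopkins–Mahowald theorem, $H$ is the free $E_2$ ring with a nullhomotopy of $p$ [MNN, Theorem 4.18]. So there is a ring map $H\to B$.

The unital map $H\to B\to E$ makes $E$ a retract of $H\wedge E$. Hence maps into $E$ are detected by homology. On $H_*B=H_*\mathbb P(S/p)[x^{-1}]$ the map $\psi$ is multiplicative, so $\psi$ is a ring map. The composite $H\to B\to E$ is the required coordinate. ∎

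## 5. The untwisted case

This section puts the classical theory into our conventions; compare [St, Wi].

**Lemma 6.** *If $B$ is an $E_\infty$ $H$-algebra, then $B_*$ is a Q-ring.*

*Proof.* By (T2), $\theta=\lambda_z$. The substitution belonging to $\varphi^{(2)}$ is $\lambda_{\lambda_z(z')}\circ\lambda_z$. It has the form

$$(y,w)\mapsto(y+a_1y^p+a_2y^{p^2},\ w+b_0y+b_1y^p)$$

and vanishes at $z$ and $z'$. These conditions determine it, because $ts^p-st^p$ is invertible. So it is symmetric.

Let $x\in B_0$. The class $P(x)$ is restricted from $B\Sigma_p$. It is therefore $\mathbb F_p^\times$-invariant, and it has constant term $x^p$. This is (Φ1).

By naturality of $\varphi$ on $E_\infty$ rings, the Frobenius of $B^{BC_p}$ acts on $B_*[[z']]$ as $\varphi_\#$. Hence $\varphi^{(2)}(x)=P(P(x))$. This class is restricted from $B\Sigma_{p^2}$ along the regular representation of $C_p\times C_p$. Exchanging the two factors is a conjugation in $\Sigma_{p^2}$, so $\varphi^{(2)}(x)$ is symmetric.

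For other degrees, first let $p$ be odd. Extend scalars to $H^{\mathbb{CP}^\infty\times S^1}[y^{-1}]$, where $y$ and $\iota$ denote the generators of degrees $-2$ and $-1$. This replaces $B_*$ by $B_*[y^{\pm1}]\otimes\Lambda(\iota)$. By (T2), $\varphi(y)=y+y^p/\tau$ and $\varphi(\iota)=\iota$. Thus $y^{\pm1}$ satisfy (Φ1), and $\varphi^{(2)}(y)$ is symmetric by the first paragraph.

If $|x|=2m+\epsilon$, then $x\iota^\epsilon y^m$ has degree zero. So both properties hold for $x\iota^\epsilon$. Taking the coefficient of $\iota^\epsilon$ gives them for $x$. For $p=2$, use $H^{\mathbb{RP}^\infty}[y^{-1}]$ and $xy^{|x|}$ instead. ∎

In a Q-ring we write $Q^{j,\epsilon}$ for $D^{j,\epsilon}$. On $B_n$ this is the classical operation $\beta^\epsilon Q^j$, up to a unit of $\mathbb F_p$. Indeed, the Tate diagonal of $S^n$ gives a class in $\pi_n(H\wedge(S^n)^{\wedge p})^{tC_p}\cong\mathbb F_p$, which is nonzero by multiplicativity. It is thus a unit times a power of $t$ times the Thom class. The coefficients of the image of the Thom class are the classes $e_k\otimes x^{\otimes p}$ that define the classical operations.

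The theorem of May and McClure [BMMS, IX.2.1] therefore says:

* **(T4)** $H_*\mathbb PX$ is the free graded-commutative algebra on the basic words in a homogeneous basis of $H_*X$.

**Lemma 7.** *If $R$ is a Q-ring, every graded linear map $f:H_*X\to R$ extends uniquely to a strict F-map $H_*\mathbb PX\to R$.*

*Proof.* We first show that, in any Q-ring, every word is a linear combination of admissible words of the same length.

Put $q=(s/t)^{p-1}$, $\omega'=v/s$ and $\nu=(\omega'-\omega)/(1-q)$. Fix $x$ and $N$, and write $c_j^{\epsilon\delta}=Q^{N-j,\epsilon}Q^{j,\delta}x$. By (Φ1), only finitely many of these are nonzero. The part of (Φ3) of total polynomial degree $(p-1)N$ in $z,z'$, divided by $\tau^N$, is

$$\sum c_j^{\epsilon\delta}\,\omega^\epsilon\nu^\delta q^j(1-q)^{(p-1)j}
=\sum c_j^{\epsilon\delta}\,(\omega+(1-q)\nu)^\epsilon\nu^\delta q^{N-pj+\delta}(1-q)^{(p-1)j}.$$

Work modulo the span of the admissible $c_j^{\epsilon\delta}$. The remaining indices satisfy $(p+1)j-\delta<N$, and hence

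$$j\le \frac N{p+1}<N-pj+\delta .$$

Suppose some remaining term is nonzero, and take the least such $j$. The coefficient of $q^j$ is then nonzero on the left and zero on the right, a contradiction.

So each inadmissible pair is a combination of admissible pairs of the same degree. Their indices satisfy $(p+1)j'-\delta'\ge N>(p+1)j-\delta$, so their inner operations have strictly larger degree. By (Φ1), a nonzero operation on $y$ has degree at least $p|y|$. The intermediate degrees of a nonzero word of fixed length and degree are therefore bounded above. Hence the rewriting terminates.

By (Φ1), an admissible word that is not basic is zero or the $p$-th power of a shorter admissible word. Thus the sub-Q-ring generated by a set is generated as a ring by the basic words in that set.

Apply this to the sub-Q-ring $S\subset H_*\mathbb PX\times R$ generated by the pairs $(x_\alpha,f(x_\alpha))$, where the $x_\alpha$ form a basis of $H_*X$. By (T4), the first projection from $S$ is an isomorphism. The second projection gives the extension. It is unique by (T4). ∎

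## 6. Proofs of Theorems A and B

Let $E$ be a ring spectrum with a coordinate and a Frobenius. Give $H\wedge E$ the coproduct Frobenius and the coordinate coming from the left factor. Its substitution $\theta$ is then $\lambda_z$. The unit map $\eta:E\to H\wedge E$ is an F-map and a split monomorphism of spectra.

**Proposition 8.** *$E_*$ satisfies (Φ1) and (Φ2) if and only if $H_*E$ satisfies (Φ1). It is a $\Phi$-ring if and only if $H_*E$ is a Q-ring.*

*Proof.* The ring $H_*E=H_*H\otimes E_*$ is generated by $\eta(E_*)$ and the coefficients of $g_\eta$. So the first assertion follows from parts 1 and 2 of Lemma 3.

Assume these conditions hold. Axiom (Φ3) descends to $E_*$ by part 3. Conversely, $H_*E$ is the coproduct of $\mathbb F_p$ and $E_*$ in $\mathcal C$. Axiom (Φ3) is an equality of two morphisms out of this coproduct, so it can be checked on the two factors. It holds for $\mathbb F_p$ by Lemma 6. ∎

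**Proposition 9.** *Suppose $E_*$ is a $\Phi$-ring. Then every map of spectra $X\to E$ extends uniquely to an F-map $\mathbb PX\to E$.*

*Proof.* Suppose first that $E_*$ is a Q-ring. Then its coordinate is an F-map. So F-maps $\mathbb PX\to E$ correspond to coordinate-preserving F-maps $H\wedge\mathbb PX\to E$. By Lemmas 4 and 7, these correspond to elements of $\operatorname{Hom}(H_*X,E_*)=[X,E]$.

In general, consider the F-maps

$$d^0=\eta_{H\wedge E},\quad d^1=H\wedge\eta:\qquad H\wedge E\longrightarrow H\wedge H\wedge E.$$

By Proposition 8, the first case applies to both their source and their target. Given $f:X\to E$, extend $\eta f$ to an F-map $a:\mathbb PX\to H\wedge E$. By uniqueness, $d^0a=d^1a$.

Let $r:H\wedge E\to E$ be the action given by the coordinate. Then $(H\wedge r)d^1=1$ and $(H\wedge r)d^0=\eta r$. Hence $a=\eta\circ ra$.

Both $\eta$ and $\eta^{tC_p}$ are split monomorphisms. It follows that $ra$ is a ring map, commutes with the Frobenius, and extends $f$. It is the only such map, since $a$ is unique. ∎

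**Proof of Theorem A.** Let $E$ be $H_\infty$ with $p=0$, and choose a coordinate by Lemma 5. The map $H_*\mathbb PE\to H_*E$ is a surjective strict F-map. So $H_*E$ is a Q-ring by Lemma 6, and $E_*$ is a $\Phi$-ring by Proposition 8.

Let $A$ be any $H_\infty$ ring and $f:A\to E$ an F-map. Then $f\xi_A$ and $\xi_E\mathbb Pf$ are F-maps $\mathbb PA\to E$ extending $f$. They agree by Proposition 9, so $f$ is $H_\infty$. Conversely, $H_\infty$ maps are F-maps. With Lemma 4, this proves full faithfulness and the last assertion.

Finally, realize a given $\Phi$-ring by a ring spectrum $E$ with a Frobenius, using Lemma 4. Let $\xi:\mathbb PE\to E$ be the F-map extending the identity. Let $\mu$ be the multiplication of the monad $\mathbb P$. Both $\xi\mu$ and $\xi\,\mathbb P\xi$ are F-maps $\mathbb{PP}E\to E$ extending $\xi$, so they agree. Thus $\xi$ is an $H_\infty$ structure.

The unit, product and Frobenius derived from this structure also make $\xi$ an F-map. Since $\xi$ is a split epimorphism, they coincide with the given ones. ∎

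**Proof of Theorem B.** (1) A $D_E$-ring is a $\Phi$-ring with a strict F-map from $E_*$. Any F-map out of $E_*$ becomes strict after composing with an isomorphism $(\mathrm{id},g)$ of $\mathcal C$. Transporting the Frobenius along this isomorphism preserves the axioms, by Lemma 3. Maps under $E_*$ between strict objects are strict. Now apply Theorem A.

(2) The smash product $E\wedge\mathbb PX$ is an $H_\infty$ ring under $E$. Realize a given $D_E$-ring by $E\to E'$. Maps $E\wedge\mathbb PX\to E'$ under $E$ correspond to F-maps $\mathbb PX\to E'$. By Proposition 9 and (4), these correspond to

$$[X,E']=\operatorname{Hom}_{E_*}(E_*X,E'_*).$$

(3) We may assume $E\ne0$. By part (2), we may also assume that $X$ is a wedge of spheres and that the basis consists of their inclusions. Put $S=H_*E$ and $M=H_*\mathbb PX$. The ring $S$ is free, hence faithfully flat, over $E_*$. So it suffices to show that the monomials in the basic words form an $S$-basis of

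$$S\otimes_{E_*}E_*\mathbb PX=H_*(E\wedge\mathbb PX)=S\otimes M.$$

Put $S^+=\mathbb F_p\oplus S_{>0}$ and $J=S_{>0}\otimes M$. By (Φ1), the $Q$-operations preserve $S^+\otimes M$ and its ideal $J$. The $D$-operations are obtained by expanding the same series in $g_\eta(z)$ instead of $z$. The coefficients $a_i,b_i$ of $g_\eta$ lie in $S_{>0}$. So the $D$-operations also preserve $S^+\otimes M$ and $J$, and they agree with the $Q$-operations modulo $J$. Our monomials therefore reduce modulo $J$ to the basis of $M$ given by (T4).

Now $M$ is a direct sum of bounded-below pieces, indexed by the weight in each sphere, and each monomial has a single weight. On each piece the change of basis is the identity plus an $S^+$-linear map that strictly lowers degree in $M$. That map is locally nilpotent, so the change of basis is invertible. ∎

## 7. Unoriented bordism

Recall from [BJ1] that a D-ring is a commutative ring $R$ with a formal group law $F$ of order two and a ring homomorphism $D_X:R\to R[[X]]$ such that:

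1. $D_0(a)=a^2$;
2. $Y\mapsto YF(Y,X)$ is a homomorphism from $F$ to $D_X(F)$;
3. $D_XD_Y$ is symmetric, where $D_X(Y)=YF(Y,X)$.

It is graded if $F$ is homogeneous of degree $-1$ and $D_X$ doubles degrees, with $|X|=|Y|=-1$.

**Proof of Theorem C.** Choose a coordinate on $MO$. Let $x$ be the standard orientation, and put $X=x(t)$ and $Y=x(s)$, so that $F(X,Y)=x(t+s)$. By Quillen's theorem [Q], a graded formal group law of order two on $R$ is the same as a graded $N_*$-algebra structure. Relate the two kinds of operation by

$$\varphi(a)=X^{|a|}D_X(a).$$

Axiom (Φ1) says exactly that $D_X$ takes values in $R[[X]]$ and satisfies condition 1.

By (5), $\varphi_\#Y=YF(Y,X)/X$. Apply $\varphi_\#$ to the identity $x(s_1+s_2)=F(x(s_1),x(s_2))$. This shows that condition 2 holds on $N_*$. The coefficients of $F$ generate $N_*$, and condition 2 determines $D_X(F)$. So condition 2 for $R$ says exactly that $\varphi$ extends the Frobenius of $N_*$.

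Finally,

$$\varphi^{(2)}(a)=\big(XYF(X,Y)\big)^{|a|}\,D_XD_Y(a).$$

Hence condition 3 is equivalent to the symmetry of $\varphi^{(2)}(a)$. The remaining assertions follow from Theorem B(1). ∎

On the bordism of an $E_\infty$-space, $D_X(a)$ is the total square of $a$ transported by the $MO$ Thom isomorphism. Its coefficient of $X^k$ is the operation of the double covering dual to $X^k$, as in [BJ1].

A free graded D-ring is also free in the ungraded sense. Indeed, ungraded maps to $R$ are graded maps to $R[b^{\pm1}]$, where $|b|=1$, the group law is $b^{-1}F(bX,bY)$, and $D_X(ab^n)=D_{bX}(a)b^{2n}$. So Theorems B and C contain the freeness theorem of [BJ1]. Compatibility with comultiplication holds because the diagonal induces a map of D-rings.

## 8. Odd primes

Let $p$ be odd. The elements $s+at$, for $a\in\mathbb F_p$, are the roots of $Y^p+\tau Y-h$. So every symmetric power series in them is a power series in $\tau$ and $h$. Taking the logarithmic derivative of this polynomial shows that the power sums $\sigma_n=\sum_a(s+at)^n$ satisfy

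$$\sum_{n\ge0}\sigma_nY^{-n-1}=\frac{\tau}{Y^p+\tau Y-h}. \tag{6}$$

In particular $\sigma_n\in\tau\,\mathbb F_p[\tau,h]$.

### Proof of Theorem D(1)

A *mod $p$ orientation* over $R$ is a pair of series

$$x(s)=s+\cdots,\qquad e(s,v)=v\,c(s)+d(s),$$

of degrees $-2$ and $-1$, with $c(0)=1$ and $d(0)=0$. These pairs form a functor $\mathrm{Or}$ on $\mathcal C$.

Bullett's spectrum $V$ is a connective wedge of suspensions of $H$, and ring maps out of $V$ correspond to mod $p$ orientations [Bu; Lu, §2.2]. Luecke [Lu] describes it as a geometric bordism theory.

For each orientation there is a unique substitution in $\Gamma(R)$ that removes the terms $s^{p^i}$ from $x$ for $i\ge1$, and from $d$ for $i\ge0$. To find it, solve successively for the $a_i$ and then for the $b_i$. So $\mathrm{Or}$ is corepresented on $\mathcal C$ by the free algebra on the remaining coefficients. The map from $V$ to the corresponding ring spectrum is a homology isomorphism by (4), and hence an equivalence. Thus $V$ has a coordinate, and $V_*$ corepresents $\mathrm{Or}$.

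Write $\dot x=dx/ds$, and replace $(x,e)$ by the equivalent data $(x,c,\psi)$, where

$$\psi=\frac{e\,\dot x}{c\,x}=v\,\frac{\dot x}{x}+k(s).$$

Here $k$ is an arbitrary power series of degree $1$. Each of $x,c,\psi$ transforms by substitution under $\Gamma(R)$, because the first component of a substitution has derivative $1$. Define

$$Nx=\frac{\prod_a x(s+at)}{\prod_{a\neq0}x(at)},\qquad Nc=\frac{\prod_a c(s+at)}{\prod_a c(at)},\qquad N\psi=\sum_a\psi(z'+az).$$

The coefficient of $v$ in $N\psi$ is the logarithmic derivative of $Nx$. The rest of $N\psi$ is a power series in $s$ over $TR$. So $N$ maps $\mathrm{Or}(R)$ to $\mathrm{Or}(TR)$. It is natural because the substitutions are additive. By Yoneda's lemma, $N$ defines a Frobenius on $V_*$.

To prove (Φ1) and (Φ2), it suffices by Proposition 8 to check (Φ1) in $R=H_*V$. By (4), this ring is generated by the coefficients of $x/s$, $c$ and $k$. In it $\theta=\lambda_z$, so

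$$\sum_n\varphi(c_n)(h/\tau)^n=Nc\in R[[\tau,h]].$$

Modulo $\tau$ we have $Nc\equiv c(s)^p\equiv\sum c_n^ph^n$. Since $|c_n|=2n$, this is (Φ1) for $c_n$. The same argument applies to $x/s$.

For $k$, substitute $v+au=(v-\omega s)+\omega(s+at)$ in the equation $\varphi_\#\psi=N\psi$. The terms involving $v-\omega s$ cancel, leaving

$$\sum_n\varphi(k_n)(h/\tau)^n=\sum_a r(s+at),\qquad r(s)=\omega s\,\dot x/x+k(s)\in O_R[[s]].$$

By (6), the right side lies in $\tau O_R[[h]]$. So $\varphi(k_n)\in\tau^{n+1}O_R$. Since $|k_n|=2n+1$, this is (Φ1) for $k_n$.

The morphism $\varphi^{(2)}$ classifies $NN(x,c,\psi)$. This triple is given by the same normalized products and sum, now taken over all $az+bz'$ with $(a,b)\in\mathbb F_p^2$. It is symmetric, so (Φ3) holds.

Theorem A now gives the $H_\infty$ structure. The map $MU\to V$ is an F-map by (5), and hence is $H_\infty$. ∎

### Proof of Theorem D(2)

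By Lazard's theorem, $L=MU_*/(p,v_1,v_2,\dots)$ is a polynomial $\mathbb F_p$-algebra with one generator in each degree $2n>0$ such that $n+1$ is not a power of $p$. Put $I=L_{>0}$.

Suppose $E$ exists, and choose a coordinate. Then $L$ is a $\Phi$-ring by Theorem A. Since $L$ is even, (Φ1) gives $\varphi(I)\subset I((t))$.

**Step 1: we may arrange that $\theta_1(s)\equiv h/\tau$ modulo $I^2$.** By evenness and (Φ2),

$$\theta(y,w)=(\alpha_t(y),\ w-\omega\,\ell_t(y)),$$

where $\ell_t(y)\in L[[\tau,y]]$ is additive in $y$ and $\ell_0(y)=y+\cdots$. For degree reasons, $\ell_t(y)\equiv y$ modulo $I$.

Let $K(t,s)$ be obtained from $\ell_s(y)$ by applying $\varphi$ to its coefficients and substituting $\alpha_t(s),\alpha_t(y)$ for $s,y$. By (Φ1) and (1), $\tau K(t,s)$ lies in $L[[t,s,y]]$ and equals $\ell_s(y)^p$ at $t=0$.

The second component of the substitution belonging to $\varphi^{(2)}$ is

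$$w-\frac ut\,\ell_t(y)-\Big(v-\frac ut\,\ell_t(s)\Big)\frac{K(t,s)}{\alpha_t(s)}.$$

By (Φ3), its coefficient of $u$ is its coefficient of $v$ with $s$ and $t$ exchanged. Thus

$$\frac{t}{\alpha_s(t)}K(s,t)=\ell_t(y)-\ell_t(s)\frac{K(t,s)}{\alpha_t(s)}.$$

By (1), both sides lie in $L[[t,s,y]][h^{-1}]$. We may therefore set $t=0$, which gives

$$K(s,0)=\ell_0(y)-\ell_0(s)\frac{\ell_s(y)^p}{s^p}\equiv\ell_0(y)-\frac{\ell_0(y)^p}{\ell_0(s)^{p-1}}\pmod{I^2}.$$

Since $K(t,0)=\varphi_\#\ell_0$, the coordinate $(\ell_0(t),u)$ has the required property.

**Step 2: a contradiction.** This is a calculation on indecomposables, of the kind used in [HKM]. In the new coordinate, write the complex orientation as $x(s)=s(1+\sum_{n\ge1} x_ns^n)$. The $x_n$ generate $L$, because the coefficients of the formal group law are polynomials in them.

Modulo $I^2$, equation (5) becomes

$$\sum_{n\ge1}\varphi(x_n)(h/\tau)^n=\sum_{n\ge1}x_n\big(\sigma_n-\sigma_n|_{h=0}\big).$$

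Compare coefficients of $h^{p-1}$. On the left we get zero, since $x_{p-1}\in I^2$. The coefficient of $h^{p-1}$ in (6) is

$$\tau(Y^p+\tau Y)^{-p}=\tau Y^{-p^2}-\tau^{p+1}Y^{-(2p^2-p)}+\cdots.$$

So the coefficient of $\tau^{p+1}h^{p-1}$ on the right is $-x_N$, where $N=2p^2-p-1$. Hence $x_N\in I^2$, and $L$ has no indecomposable in degree $2N$. But $N+1=p(2p-1)$ is not a power of $p$. This is a contradiction. ∎
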